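\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DMeff}{DM^{\mathrm{eff}}}

\numberwithin{equation}{subsection}

\begin{document}

\title{Chow Varieties and Motivic Birational Covers}
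\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C25, 14C05, 14F42, 19E15}

\keywords{Bloch-Beilinson-Murre filtration, Chow Varieties, Griffiths Groups,
Motivic Cohomology, Slice Filtration}

\begin{abstract}
We compute every component of Pelaez's filtration on the rational motivic
cohomology of a smooth projective variety: it is the kernel of an incidence map
to the cohomology of a stable Chow variety. We also disprove the conjecture that
the tower which defines the filtration is multiplicative, over every perfect
field that is not algebraic over a finite field. The conjecture fails already
for the first component, and over $\mathbb C$ it fails for every pair of
positive indices.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compute the filtration that Pelaez \cite{P}
defined on motivic cohomology, and to decide whether it is compatible with
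products. We use rational coefficients. The filtration is induced by the tower
of birational covers of the unit in Voevodsky's category $DM$:
\[ \cdots \rightarrow bc_{\leq -2}\one \rightarrow bc_{\leq -1}\one \rightarrow \one . \]
According to the main theorem \cite[6.1.4]{P}, on the Chow groups of smooth
projective varieties it is preserved by correspondences and satisfies:
\[ F^0CH^q=CH^q, \qquad F^1CH^q=CH^q_{\mathrm{num}}, \qquad F^{q+1}CH^q=0. \]
These are four of the five axioms for a Bloch-Beilinson-Murre filtration. A weak
form of the fifth is deduced in \cite[6.1.8]{P} from the conjecture
\cite[6.1.7]{P} that there are maps
\[ \mu_{n,m}:bc_{\leq -n}\one\otimes bc_{\leq -m}\one\rightarrow bc_{\leq -n-m}\one \]
compatible with the maps to $\one$. The computation of $F^1$ rests on work of
Kahn-Sujatha \cite{KS}. More recently, Pelaez-Reyes \cite{PR} computed $F^2$ for
zero-cycles, and in every codimension over finite fields and their algebraic
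closures. They also proved that a product of two algebraically trivial cycles
lies in $F^2$; see \cite{P2} for related results.

Our first result \eqref{thm.main} describes all the components. Let $X$ be
smooth and projective over a perfect field $k$. Let $\cC^+_r(X_{\bar k})$ be the
stable Chow variety, i.e.\ the colimit under translations of the Chow monoid of
effective $r$-cycles. Then, for $1\leq n\leq q+1$ and $r=q-n+1$:
\[ F^nH^{p,q}(X)=\mathrm{Ker}\bigl(\inc_r:H^{p,q}(X)\rightarrow
   H^{p-2r,n-1}(\cC^+_r(X_{\bar k}))\bigr), \]
where $\inc_r$ is the action of the universal cycle. The extreme cases $n=1$ and
$n=q+1$ give the formulas for $F^1$ and $F^{q+1}$ recalled above. The main step
is a splitting theorem \eqref{thm.split}: up to a twist, each effective cover of
$M(X)$ is a direct summand of the motive of a stable Chow variety.

Our second result \eqref{thm.tower} disproves the conjecture. If $k$ is not
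algebraic over a finite field, then $\mu_{1,1}$ does not exist. In fact there is
no $N$ for which
\[ (bc_{\leq -1}\one)^{\otimes N}\rightarrow \one \]
factors through $bc_{\leq -2}\one$, so the conjecture cannot be saved by asking
for more factors. If $k$ has infinite transcendence degree over its prime field,
then $\mu_{n,m}$ exists if and only if $nm=0$. The failure is visible on cycles:
$F^1\cdot F^1\not\subseteq F^2$ in the Chow ring of a smooth quasi-projective
fivefold \eqref{thm.variety}. Over the excluded fields the conjecture follows
from those of Beilinson and Parshin \eqref{prop.finite}.

These results have two limitations. We can replace the stable Chow variety by
the individual Chow varieties when $n\leq 2$, but for larger $n$ only up to a
$\varprojlim^1$ term \eqref{cor.finite}. Moreover, our fivefold is not proper.
Thus we refute the hypothesis of \cite[6.1.8]{P}, and make no claim about its
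conclusion.

The paper is arranged in the following way. Section \ref{sec.general} contains
general facts on the filtration, including a criterion for membership in $F^1$.
The splitting theorem is proved in \S\ref{sec.chow} and applied in
\S\ref{sec.components}. In \S\ref{sec.griff} we produce the cycles which are
used in \S\ref{sec.mult} to disprove the conjecture.

\subsection{Definitions and Notation}

Throughout, $k$ is a perfect field, and motives and Chow groups have rational
coefficients. Let $c(k)$ be $\mathrm{trdeg}(k/\mathbb F_p)$ in characteristic
$p$, and $1+\mathrm{trdeg}(k/\Q)$ in characteristic zero. Thus $c(k)=0$ exactly
when $k$ is algebraic over a finite field.

We put $\LL=\one(1)[2]$. For a separated $k$-scheme $T$ of finite type, $M(T)$
is the image in $DM$ of the sheaf with transfers $\Q_{tr}(T)$, and
$H^{p,q}(T)=\Hom(M(T),\one(q)[p])$. We use the results of \cite[\S 4]{V}, which
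hold rationally in every characteristic \cite{Ke}. In particular
$M(T\times T')\cong M(T)\otimes M(T')$, and every compact object $W$ has a dual
$W^\vee$. Chow motives are covariant and form a full subcategory of $DM$. The
symbol $\sim$ denotes algebraic equivalence of maps between them.

Let $\DMeff(n)$ be the localizing subcategory generated by the $M(U)(n)$ with
$U$ smooth, and $DM^\perp(n)$ its right orthogonal. The right adjoints to the
inclusions of $\DMeff(n)$ and $DM^\perp(n+1)$ give the covers $f_nA\rightarrow A$
and $bc_{\leq n}A\rightarrow A$.

\subsubsection{} \label{def.F}
We say that a map $a:A\rightarrow\one$ lies in $F^n$ if it satisfies the
following conditions, which are equivalent by \cite[3.2.4 and proof of 5.3.2]{P}:
\begin{enumerate}
\item $a$ factors through $bc_{\leq -n}\one\rightarrow\one$;
\item $a$ factors through an object of $DM^\perp(1-n)$;
\item the composite $f_{1-n}A\rightarrow A\rightarrow\one$ is zero.
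\end{enumerate}
This property is stable under precomposition, and it forces $a=0$ if
$A\in\DMeff(1-n)$. For $X$ smooth and $A=M(X)(-q)[-p]$ it defines
$F^nH^{p,q}(X)$.

\section{General properties of the filtration} \label{sec.general}

\subsection{Base change and products}

\begin{lem} \label{lem.base}
Let $L/k$ be an extension of perfect fields, with base change functor $\pi^*$.
\begin{enumerate}
\item If $a\in F^n$ then $\pi^*a\in F^n$. The converse holds if $L/k$ is algebraic.
\item If $L/k$ is finite, then $\pi^*$ commutes with $bc_{\leq n}$. In particular,
the filtration for a smooth $L$-scheme is the same over $L$ and over $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The functor $\pi^*$ commutes with the $f_n$ \cite[\S 2.3]{PR}. If $L/k$ is
algebraic it is also faithful, since $\pi_*\pi^*A\cong A\otimes\pi_*\one$ and the
normalized trace splits $\one\rightarrow\pi_*\one$. Now use \ref{def.F}(3).

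(2): Here $\pi_*$ is also left adjoint to $\pi^*$, and both functors preserve the
categories $DM^\perp(n+1)$. Hence $\pi^*bc_{\leq n}A$ has the universal property
of $bc_{\leq n}\pi^*A$.
\end{proof}

We regard an element $t\in k^*$ as a map $\one(-1)[-1]\rightarrow\one$.

\begin{lem} \label{lem.symbols}
\begin{enumerate}
\item If $a\in F^n$ and $t\in k^*$, then $a\otimes t\in F^{n+1}$.
\item Let $k_0\subseteq k$ be algebraically closed fields, and let
$t_1,\ldots,t_s\in k$ be algebraically independent over $k_0$. If
$w:W\rightarrow\one$ is a non-zero map over $k_0$ with $W$ compact, then
$w_k\otimes t_1\otimes\cdots\otimes t_s\neq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The map $a\otimes t$ factors through $(bc_{\leq -n}\one)(-1)[-1]$, which is
in $DM^\perp(-n)$.

(2): Extension of scalars is injective on maps between compact objects, so by
induction it suffices to show that $w\otimes t\neq0$ over $k_0(t)$. This class is
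non-zero on $W\otimes M(\Gm)$, because $M(\Gm)=\one\oplus\one(1)[1]$. For every
dense open $U\subseteq\Gm$ the map $M(U)\rightarrow M(\Gm)$ has a section. So the
class remains non-zero in the colimit over $U$.
\end{proof}

\subsubsection{} \label{sss.flat}
Given a map $\phi:W\rightarrow W'$ of compact objects, let
$\phi^\flat:W\otimes W'^\vee\rightarrow\one$ be its adjoint. The composite of a
chain
\[ W_N\xrightarrow{\phi_N}W_{N-1}\rightarrow\cdots\xrightarrow{\phi_1}W_0=\one \]
factors through $\phi_N^\flat\otimes\cdots\otimes\phi_1^\flat$, by means of the
coevaluations $\one\rightarrow W_j^\vee\otimes W_j$, $0<j<N$.

\subsection{The first component for compact objects}

Here $k$ is algebraically closed. Bondarko's weight complex \cite{Bo1}, \cite{Bo2}
is an exact functor from compact motives to the bounded homotopy category of Chow
motives. It is the identity on Chow motives, and it is symmetric monoidal
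\cite{Ao}. We write $\omega$ for its reduction modulo algebraic equivalence.

\begin{prop} \label{prop.F1}
Let $A$ be compact and $a:A\rightarrow\one$. If $\omega(a)\circ\gamma=0$ for every
$\gamma:\one\rightarrow\omega(A)$, then $a\in F^1$.
\end{prop}
\begin{proof}
Consider the cohomological functor $\Phi=\Hom(f_0(-),\one)$. We have to show that
$a$ vanishes in $\Phi(A)$. For a Chow motive $Q$ we have, naturally in $Q$:
\begin{equation} \label{eq.Phi}
\Phi(Q[i])=0 \quad (i>0), \qquad \Phi(Q)=\Hom_\Q(\Hom_\alg(\one,Q),\Q).
\end{equation}
This is the computation in \cite[proof of Thm. 1]{KS}, based on
\cite[Thm. 3.1.4]{ABV}. Indeed, $f_0Q$ is connective for the homotopy
$t$-structure, and its zeroth homology is the sheaf associated with
$U\mapsto\Hom(M(U),Q)$. A map from this presheaf with transfers to the constant
sheaf $\Q$ amounts to a linear form on $\Hom(\one,Q)$ which is constant in
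connected families.

Let $(A^i,d^i)$ be a weight complex of $A$. By construction there is a
distinguished triangle
\[ A'\rightarrow A\rightarrow A''\xrightarrow{\partial}A'[1] \]
where $A'$ is an iterated extension of the $A^i[-i]$ with $i>0$. There are also
maps $\iota:A^0\rightarrow A''$ and $\rho:A'[1]\rightarrow A^1$ with
$\rho\partial\iota=d^0$, and the cone of $\iota$ is an iterated extension of the
$A^i[-i]$ with $i<0$. Since $\Hom(A^i,\one[i])=0$ for $i>0$, the map $a$ extends
to $a'':A''\rightarrow\one$, and $a''\iota$ represents $\omega(a)$.

By hypothesis, the linear form defined by $a''\iota$ on $\Hom_\alg(\one,A^0)$
vanishes on the kernel of $d^0$. By \eqref{eq.Phi} it is therefore equal to
$(d^0)^*\nu$ for some $\nu\in\Phi(A^1)$. Again by \eqref{eq.Phi}, the map
$\iota^*:\Phi(A'')\rightarrow\Phi(A^0)$ is injective. Hence
$a''=\partial^*\rho^*\nu$ in $\Phi(A'')$, and this element vanishes in $\Phi(A)$.
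\end{proof}

\begin{cor} \label{cor.trace}
Let $\phi:W\rightarrow W'$ be a map of compact objects. If
$\tr(\omega(\phi)\circ\gamma)=0$ for every
$\gamma:\omega(W')\rightarrow\omega(W)$, then $\phi^\flat\in F^1$.
\end{cor}
\begin{proof}
Such maps $\gamma$ correspond to maps $\one\rightarrow\omega(W\otimes W'^\vee)$,
and composition with $\omega(\phi^\flat)$ gives the indicated trace. Apply
\ref{prop.F1}.
\end{proof}

\section{Chow Varieties and Effective Covers} \label{sec.chow}

In this section $k$ is algebraically closed.

\subsection{Modified diagonals}

For smooth varieties the following lemma is Voisin's theorem on modified
diagonals \cite{Vo2}; see also \cite[Prop. 4]{Ka2}. We need it for Chow
varieties, which can be singular and reducible.

\begin{lem} \label{lem.nil}
Let $T$ be a connected projective $k$-scheme and $o\in T(k)$. Let
$x\in\End(M(T))$ be the identity minus the constant map with value $o$. Then for
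$N\gg0$ the following composite is zero:
\[ M(T)\xrightarrow{\Delta}M(T)^{\otimes N}\xrightarrow{x^{\otimes N}}M(T)^{\otimes N}. \]
\end{lem}
\begin{proof}
We use the categories $DM_{cdh}(S)$ of Cisinski-D\'eglise, which satisfy
localization and continuity \cite[\S 5]{CD}. Maps $M(T)\rightarrow A$ in $DM$ are
the same as maps $\one\rightarrow A_T$ in $DM_{cdh}(T)$ \cite[\S 8]{CD}, and the
product defined by $\Delta$ becomes the tensor product. So we have to show that
$x:\one\rightarrow M(T)_T$ is $\otimes$-nilpotent. We prove this for its
restriction to each reduced closed subscheme $S\subseteq T$, by noetherian
induction.

At a geometric generic point $s$ of $S$, the map $x$ is the zero-cycle $[s]-[o]$.
Joining $s$ to $o$ by a chain of curves, we write it as a sum of images of
divisors of degree zero on smooth connected projective curves. By the theorem of
Voevodsky and Voisin \cite{V0}, \cite{Vo1}, each of these is $\otimes$-nilpotent,
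and hence so is their sum. By transfer and continuity, some $x^{\otimes a}$
vanishes on a non-empty open subset $j:U\rightarrow S$.

By induction, some $x^{\otimes b}$ vanishes on $S\setminus U$. So it factors
through an object $j_!A$, and $x^{\otimes(b+a)}$ factors through
$\mathrm{id}_{j_!A}\otimes x^{\otimes a}$. By the projection formula the latter
map is $j_!(\mathrm{id}_A\otimes j^*x^{\otimes a})=0$.
\end{proof}

\subsection{The stable Chow variety} \label{ss.stable}

Fix a smooth projective variety $X$, a projective embedding of $X$, and $r\geq0$.
Let $\cC_{r,e}(X)$ be the Chow variety of effective $r$-cycles of degree $e$.
Addition of cycles makes $\cC=\coprod_{e\geq0}\cC_{r,e}(X)$ a commutative monoid.
Choose $k$-points $c_1,c_2,\ldots$ meeting every connected component of $\cC$,
and put $o_0=0$, $o_i=i(c_1+\cdots+c_i)$. The following is an algebraic form of
the telescope used in Lawson homology \cite{Fr}.

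\begin{defi}
The \emph{stable Chow variety} $\cC^+=\cC^+_r(X)$ is the ind-scheme
\[ \cC\xrightarrow{+(o_1-o_0)}\cC\xrightarrow{+(o_2-o_1)}\cC\rightarrow\cdots \]
Its motive $M(\cC^+)$ is the image in $DM$ of the colimit $\Q_{tr}(\cC^+)$ of the
sheaves $\Q_{tr}(\cC)$, and $H^{p,q}(\cC^+)=\Hom(M(\cC^+),\one(q)[p])$.
\end{defi}

A point $z$ of the $i$-th copy of $\cC$ stands for the cycle $z-o_i$. Since
$o_{2i}-2o_i$ is effective, $\cC^+$ is again a commutative monoid. Let $T_i$ be
the connected component of $\cC$ containing $o_i$, pointed by $o_i$. Then
$\cC^0=\varinjlim T_i$ is a submonoid of $\cC^+$.

\subsubsection{}
Let $\cZ=z_{equi}(X,r)\otimes\Q$ be the sheaf with transfers of equidimensional
relative $r$-cycles on $X$. The universal cycle, taken as $z-o_i$ on the $i$-th
copy, defines a map of sheaves with transfers
\[ u:\Q_{tr}(\cC^+)\rightarrow\cZ . \]

We recall how to compute sections \cite[\S\S 3.4, 4.2, 4.4]{SV}. Let $U$ be
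smooth and connected, $\bar U$ its normalization in an algebraic closure of
$k(U)$, and $G=\mathrm{Aut}(\bar U/U)$. Passing to the geometric generic fibre of
a relative cycle gives isomorphisms:
\begin{equation} \label{eq.sections}
\Q_{tr}(T)(U)\cong\Q[T(\bar U)]^G, \qquad
\cZ(U)\cong(\cC(\bar U)^{\gp}\otimes\Q)^G ,
\end{equation}
where $\gp$ denotes group completion. The first is natural in the scheme $T$.
Under these isomorphisms, $u$ is induced by the inclusion
$\cC^+(\bar U)\subseteq\cC(\bar U)^{\gp}$. Notice that taking $G$-invariants is
exact on discrete $\Q$-linear representations.

\subsection{The splitting theorem}

Let $\psi:\cC^0\rightarrow\cC^0$ be multiplication by $2$. For $j\geq1$, let
$B_j$ be the quotient of $\Q_{tr}((\cC^0)^j)$ by the images of the $j$ factors
$\Q_{tr}((\cC^0)^{j-1})$ on which one coordinate is zero. In $DM$ we have
$B_j\cong B_1^{\otimes j}$, with $\psi$ acting diagonally. This object is the
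homotopy colimit of the $\widetilde M(T_i)^{\otimes j}$, where $\widetilde M$ is
the reduced motive.

The logarithm in the next proof is modeled on the decomposition of the motive of
an abelian variety \cite{DM}, \cite{Ku}.

\begin{lem} \label{lem.psi}
For $j\geq2$, the endomorphism $\psi-2$ of $B_j$ is an isomorphism in $DM$.
\end{lem}
\begin{proof}
The diagonal of $T_i$ and the addition of $\cC^0$ make $\Hom(M(T_i),M(\cC^0))$ a
commutative $\Q$-algebra, whose unit is the constant map with value $0$.
Composition with $\psi$ is an endomorphism of this algebra. The canonical map
$g:T_i\rightarrow\cC^0$ satisfies $\psi\circ g=g^2$, and $g-1$ is nilpotent by
\ref{lem.nil}. Hence $\log g$ is defined and nilpotent,
$\psi\circ\log g=2\log g$, and
\[ g-1=\sum_{a\geq1}\frac{(\log g)^a}{a!}. \]
Thus the canonical map $g_i:\widetilde M(T_i)\rightarrow B_1$ is a finite sum of
eigenvectors of $\psi$ with eigenvalues $2^a$, $a\geq1$. It follows that
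$g_i^{\otimes j}$ is a finite sum of eigenvectors with eigenvalues $2^a$,
$a\geq j$.

If $A$ is compact, every map $A\rightarrow B_j$ factors through some
$g_i^{\otimes j}$. So $\Hom(A,B_j)$ is spanned by eigenvectors of $\psi$ with
eigenvalues at least $4$, and $\psi-2$ is bijective on it. The lemma follows
because $DM$ is compactly generated.
\end{proof}

\begin{thm} \label{thm.split}
The map $u:M(\cC^+)\rightarrow\cZ$ has a section in $DM$.
\end{thm}
\begin{proof}
With $U$ as in \eqref{eq.sections}, put $H=\cC^0(\bar U)$. We claim that $H^\gp$
is the kernel of $\cC(\bar U)^\gp\rightarrow\pi_0(\cC)^\gp$. One inclusion is
clear. If $z-z'$ is in the kernel, there is an effective cycle $w$ over $k$ such
that $z+w$ and $z'+w$ lie in the same component, say that of $c_i$. After adding
$o_i-c_i$ both lie in $T_i$, which proves the claim.

Let $\cZ^0\subseteq\cZ$ be the presheaf image of $u:B_1\rightarrow\cZ$. By
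\eqref{eq.sections}, $\cZ^0(U)=(H^\gp\otimes\Q)^G$. Choose a subset of the $c_i$
which gives a basis of $\pi_0(\cC)^\gp\otimes\Q$. By the claim, $\cZ$ is the
direct sum of $\cZ^0$ and of the constant sheaves $\Q c_i$ for this subset. The
constant summands lift to $M(\cC^+)$, and $B_1$ is a direct summand of
$M(\cC^0)$. So it suffices to find a section of $u:B_1\rightarrow\cZ^0$.

The $B_j$ form the normalized bar complex of the monoid $\cC^0$. Consider the
complex
\[ \mathcal K=(\cdots\rightarrow B_3\rightarrow B_2\rightarrow B_1
   \xrightarrow{u}\cZ^0) \]
with $B_j$ in homological degree $j$. It carries an action of $\psi$, which is
multiplication by $2$ on $\cZ^0$. Since $\Q[H^\gp]$ is a localization of $\Q[H]$,
the homology of the bar complex of $H$ is
\[ \mathrm{Tor}_j^{\Q[H]}(\Q,\Q)\cong\mathrm{Tor}_j^{\Q[H^\gp]}(\Q,\Q)
   \cong{\textstyle\bigwedge^j}(H^\gp\otimes\Q). \]
Taking $G$-invariants, we see that $\mathcal K(U)$ is exact in degrees $0$ and
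$1$, and that $\psi$ acts by $2^j$ on its homology in degree $j\geq2$. Hence
$\psi-2$ is a quasi-isomorphism of $\mathcal K$.

The subcomplex $\mathcal K'=(B_1\rightarrow\cZ^0)$ is the cone of $u$. The
quotient $\mathcal K/\mathcal K'$ is an increasing union of finite iterated
extensions of the $B_j[j]$, $j\geq2$. By \ref{lem.psi}, $\psi-2$ is an
isomorphism of $\mathcal K/\mathcal K'$ in $DM$, and therefore of $\mathcal K'$.
But the inclusion $\cZ^0\rightarrow\mathcal K'$ is annihilated by $\psi-2$. So
it is zero in $DM$, and the distinguished triangle
$B_1\rightarrow\cZ^0\rightarrow\mathcal K'$ provides the section.
\end{proof}

\section{The Components of the Filtration} \label{sec.components}

\subsection{The incidence map}

We keep the notation of \ref{ss.stable}. By \cite[4.2.8]{V}, $\cZ$ is the
internal Hom from $\LL^r$ to $M(X)$ in $\DMeff$. By \cite[Prop. 1.1]{HK}, the
evaluation map
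\begin{equation} \label{eq.cover}
\epsilon:\cZ\otimes\LL^r\rightarrow M(X)
\end{equation}
is the effective cover $f_rM(X)\rightarrow M(X)$.

\begin{defi}
For $\alpha\in H^{p,q}(X)$, the \emph{incidence class}
$\inc_r(\alpha)\in H^{p-2r,q-r}(\cC^+_r(X))$ is the composite
\[ M(\cC^+)\otimes\LL^r\xrightarrow{u\otimes\LL^r}\cZ\otimes\LL^r
   \xrightarrow{\epsilon}M(X)\xrightarrow{\alpha}\one(q)[p]. \]
\end{defi}

If $T$ is smooth and $T\rightarrow\cC$ classifies a family of cycles $Z$ on
$T\times X$, then the pull-back of $\inc_r(\alpha)$ to $T$ is the usual action
$pr_{T*}(Z\cdot pr_X^*\alpha)$ of the correspondence $Z$.

\begin{thm} \label{thm.main}
Let $X$ be a smooth projective variety over a perfect field $k$. Let
$p\in\mathbb Z$, $1\leq n\leq q+1$ and $r=q-n+1$. A class $\alpha\in H^{p,q}(X)$
lies in $F^nH^{p,q}(X)$ if and only if
\[ \inc_r(\alpha_{\bar k})=0 \quad\text{in}\quad H^{p-2r,n-1}(\cC^+_r(X_{\bar k})). \]
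\end{thm}
\begin{proof}
By \ref{lem.base} we may assume that $k=\bar k$. Twisting \ref{def.F}(3) by $q$,
we see that $\alpha\in F^n$ if and only if $\alpha$ vanishes on $f_rM(X)$. By
\eqref{eq.cover} this means $\alpha\circ\epsilon=0$. Since $u$ has a section
\eqref{thm.split}, it is equivalent to $\inc_r(\alpha)=0$.
\end{proof}

\begin{rmk}
For $n=1$ and $p=2q$, the incidence class is the locally constant function
$z\mapsto\deg(\alpha\cdot z)$, and we recover $F^1CH^q=CH^q_{\mathrm{num}}$. For
$n=q+1$, it restricts to $\alpha$ on $X=\cC_{0,1}(X)$, and we recover $F^{q+1}=0$.
\end{rmk}

\subsection{Chow varieties of finite degree}

Let $k=\bar k$, $1\leq n\leq q+1$ and $r=q-n+1$. Let $I^nCH^q(X)$ consist of the
cycles whose incidence class vanishes in $H^{2n-2,n-1}(\cC_{r,e}(X))$ for every
$e$.

\begin{cor} \label{cor.finite}
There is an exact sequence
\[ 0\rightarrow F^nCH^q(X)\rightarrow I^nCH^q(X)\rightarrow
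   {\varprojlim}^1\,H^{2n-3,n-1}(\cC), \]
and $F^nCH^q(X)=I^nCH^q(X)$ for $n\leq2$.
\end{cor}
\begin{proof}
On the $i$-th copy of $\cC$, the incidence class is the one on the zeroth copy
minus its value at $o_i$. So for $\alpha\in I^n$ it vanishes on every copy. The
exact sequence now follows from \ref{thm.main} and the Milnor sequence.

If $T$ is connected and projective, descent along a smooth projective hypercover
gives $H^{-1,0}(T)=0$ and $H^{1,1}(T)=k^*\otimes\Q$. This settles $n=1$. For
$n=2$, the tower is obtained by applying the exact functor
$\Hom_\Q(-,k^*\otimes\Q)$ to a direct system of copies of $\Q[\pi_0(\cC)]$. Hence
its $\varprojlim^1$ vanishes.
\end{proof}

For $n=2$ the incidence class plays the role of Mazur's incidence line bundle
\cite{Ro}. We do not know whether $F^n=I^n$ for $3\leq n\leq q$.

\section{Cycles modulo algebraic equivalence} \label{sec.griff}

\subsection{Curves on an abelian surface} \label{ss.curves}

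In this section $k$ is the algebraic closure of a global field, and cohomology
is $\ell$-adic, with $\ell$ invertible in $k$. Let $E$ be an elliptic curve such
that $\End(E)\otimes\Q$ is an imaginary quadratic field. In characteristic $p$
this means an ordinary curve defined over a finite field. Put $S=E\times E$.

Let $\tau$ be the transcendental part of $M(S)$ \cite{KMP}. It is a direct
summand whose cohomology is the orthogonal complement $H_{\tr}\subseteq H^2(S)$
of the divisor classes. Over a field of definition of $E$ and its endomorphisms,
and after extending coefficients, $H^1(E)$ is a sum of two Galois characters
$\chi_1$, $\chi_2$. Then $H_{\tr}=\chi_1^2\oplus\chi_2^2$.

Let $i:C\rightarrow S$ be a smooth very ample curve. Its genus exceeds $2$, so
the identity component $P$ of the kernel of $\mathrm{Jac}(C)\rightarrow S$ is
non-zero. With $h=h_1(P)$ we have
\begin{equation} \label{eq.MC}
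M(C)\cong\one\oplus h\oplus h_1(S)\oplus\LL, \qquad h^\vee\cong h\otimes\LL^{-1},
\end{equation}
and the cohomology of $h$ is $V=H^1(C)/H^1(S)$. Consider the composite
\[ \delta:h\rightarrow M(C)\xrightarrow{i}M(S)\rightarrow\tau \]
and its adjoint $\delta^\sharp:\LL\rightarrow h\otimes\tau$. They are
homologically trivial for degree reasons. The Abel-Jacobi invariant of
$\delta^\sharp$ \cite[\S 9]{Ja1} is, up to sign, the class of the extension of
Galois modules
\begin{equation} \label{eq.ext}
0\rightarrow V\rightarrow\mathcal E\rightarrow H_{\tr}\rightarrow0,
\end{equation}
where $\mathcal E$ is the inverse image of $H_{\tr}$ in $H^2(S,C)$.

\subsection{Independence}

The next proof follows Griffiths' method in the $\ell$-adic form of
\cite[Exp. XX]{SGA7}, combined with Serre's specialization argument. In this way
Green-Griffiths-Paranjape \cite{GGP} showed that $\delta\neq0$ for suitable $C$,
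and Kahn \cite{Ka1} that $\delta\not\sim0$ in characteristic zero. We need every
characteristic, and also independence from a given cycle.

\begin{prop} \label{prop.griff}
Let $\alpha:\LL\rightarrow M$ be a homologically trivial map of Chow motives.
Then $C$ can be chosen so that:
\begin{enumerate}
\item $\End(P)\otimes\Q=\Q$ and $\Hom(P,S)=0$;
\item $\delta^\sharp\not\sim\Lambda\circ\alpha$ for every
$\Lambda:M\rightarrow h\otimes\tau$. In particular $\delta\not\sim0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a Lefschetz pencil on $S$ \cite[Exp. XVII]{SGA7}, and a global field
$K\subset k$ over which $E$, its endomorphisms, $M$, $\alpha$ and the pencil are
defined. Let $f:\mathcal S\rightarrow U$ be the pencil over a dense affine open
$U\subset\mathbb P^1_K$ where it is smooth. Then \eqref{eq.ext} is a sequence of
lisse sheaves on $U$. It defines a class
\[ \xi\in H^1(\pi_1(U),\Hom(H_{\tr},V)). \]
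The image of the geometric fundamental group $\pi_1(U_k)$ is open in
$\mathrm{Sp}(V)$ \cite[4.4.1]{De}. So every open subgroup of $\pi_1(U)$ acts
absolutely irreducibly on $V$.

\emph{Step 1: $\xi$ is non-zero on $\pi_1(U_k)$.} Let $0\neq y\in H_{\tr}$. A
class in $H^2(S)$ that vanishes on a dense open subset is a combination of
divisor classes. As $\mathcal S_k\rightarrow S$ is birational, the pull-back of
$y$ to $\mathcal S_k$ is non-zero. It vanishes on the fibres of $f$, so by the
Leray spectral sequence it is a non-zero element of
\[ H^1(U_k,R^1f_*\Q_\ell)\cong H^1(U_k,V)\oplus\bigl(H^1(U_k)\otimes H^1(S)\bigr). \]
Its second component is zero, because $H_{\tr}$ has weight $2$ and the second
summand has weight $3$. Its first component is, up to sign, the image of $y$
under the connecting map of \eqref{eq.ext}. Hence \eqref{eq.ext} does not split
on $U_k$.

\emph{Step 2: the choice of $C$.} The Abel-Jacobi invariant $AJ(\alpha)$ is the
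class of an extension $\mathcal E'$ of representations of the absolute Galois
group $G_K$. Let $\Gamma$ be the image of $\pi_1(U)$ in
$GL(\mathcal E)\times GL(\mathcal E')$. It is a compact $\ell$-adic Lie group, so
its Frattini subgroup is open \cite[\S 10.6]{Se}. Since $K$ is Hilbertian, there
is a point of $U(K)$ for which $G_K\rightarrow\pi_1(U)\rightarrow\Gamma$ is
surjective modulo the Frattini subgroup, and hence surjective. Let $C$ be the
fibre at this point.

Every open subgroup of $G_K$ then acts absolutely irreducibly on $V$. Therefore
$\End(P)\otimes\Q=\Q$. So $P$ is simple and not isogenous to $E$, which proves (1).

\emph{Step 3: an algebraically trivial map $\LL\rightarrow h\otimes\tau$ has zero
Abel-Jacobi invariant over some finite extension $K'/K$.} Such a map is the
image of a divisor of degree zero on a smooth projective curve $C'$ under a
correspondence. We take $K'$ to be a field of definition for these data. Since
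$\Hom(H_{\tr},V)\cong V\otimes H_{\tr}(2)$, it suffices to show that every
$G_{K'}$-equivariant map $H^1(C')\rightarrow V\otimes H_{\tr}(1)$ is zero.

Otherwise, after extending coefficients, one of the irreducible representations
$V\otimes\chi_j^2(1)$ is a quotient of $H^1(C')$. Choose a finite place of $K'$
prime to $\ell$ where $C$, $C'$ and $E$ have good reduction and $E$ is ordinary.
In characteristic zero, almost every place over a prime that splits in
$\End(E)\otimes\Q$ will do. Let $\kappa$ be the cardinality of the residue
field, $\lambda$ the value of $\chi_j$ on the geometric Frobenius, and
$2g=\dim V$. The determinant of Frobenius on $V\otimes\chi_j^2(1)$ is
\[ \kappa^g(\lambda^2/\kappa)^{2g}=(\lambda^4/\kappa)^g . \]
It is an algebraic integer, being a product of eigenvalues on $H^1(C')$. This is
impossible: since $E$ is ordinary, $\lambda$ is a unit at some prime dividing
$\kappa$.

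\emph{Step 4: proof of (2).} Suppose that $\delta^\sharp\sim\Lambda\circ\alpha$.
By Step 3, $\xi=\pm\Lambda_*AJ(\alpha)$ on an open subgroup $G_{K'}$ of $G_K$.
Both classes are inflated from the image $\Gamma'$ of $G_{K'}$ in $\Gamma$, which
is open. Inflation is injective on $H^1$, so the equality holds on $\Gamma'$.
Hence it holds on the inverse image of $\Gamma'$ in $\pi_1(U_k)$. This open
subgroup acts trivially on $\mathcal E'$, so $\xi$ vanishes on it. Restriction to
an open subgroup is injective with $\Q_\ell$-coefficients, and we contradict
Step 1.
\end{proof}

\begin{cor} \label{cor.chain}
For every $N\geq1$ there are effective Chow motives $M_0=0,M_1,\ldots,M_N$,
homologically trivial maps $\alpha_j:\LL\rightarrow M_j$, and maps
$p_j:M_j\rightarrow M_{j-1}$ such that, for $1\leq j\leq N$:
\begin{enumerate}
\item $p_j\circ\alpha_j=\alpha_{j-1}$;
\item $\alpha_j\not\sim\Lambda\circ\alpha_{j-1}$ for every
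$\Lambda:M_{j-1}\rightarrow M_j$;
\item if $\Lambda\in\End(M_j)$ and $\Lambda\circ\alpha_j\sim0$, then
$\tr(\Lambda)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
It suffices to obtain (1) up to algebraic equivalence. Indeed, we may then
redefine $\alpha_{j-1}$ as $p_j\circ\alpha_j$ by descending induction, and this
does not affect (2) or (3).

We construct the $M_j$ inductively as summands of sums of motives of products of
curves. They are then finite dimensional, so their numerically trivial
endomorphisms are nilpotent \cite{Ki}. Apply \ref{prop.griff} to $\alpha_{j-1}$,
and put $M_j=M_{j-1}\oplus(h\otimes\tau)$ and
$\alpha_j=(\alpha_{j-1},\delta^\sharp)$. Then (1) and (2) hold.

Suppose that (3) fails. Then the left ideal
$\{\Lambda:\Lambda\circ\alpha_j\sim0\}$ has non-zero image in the algebra of
numerical endomorphisms of $M_j$, which is semisimple \cite{Ja2}. This image
contains a non-zero idempotent. By nilpotence, it lifts to an idempotent $e$ in
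the ideal. Replace $M_j$ by the image of $1-e$, and $\alpha_j$ by
$(1-e)\alpha_j\sim\alpha_j$. This preserves (1) up to algebraic equivalence, as
well as (2). It lowers the length of $M_j$ as a numerical motive, so (3) holds
after finitely many steps.
\end{proof}

\section{The multiplicativity conjecture} \label{sec.mult}

\subsection{The tower}

Recall that \cite[Conj. 6.1.7]{P} asserts, for all $n,m\geq0$, that the map
$bc_{\leq -n}\one\otimes bc_{\leq -m}\one\rightarrow\one$ lifts to a map
$\mu_{n,m}$ with values in $bc_{\leq -n-m}\one$. This is clear if $nm=0$, since
$bc_{\leq0}\one=\one$.

\begin{thm} \label{thm.tower}
Let $n_1,\ldots,n_N\geq1$ and $s=\sum_j(n_j-1)$. If $c(k)>s$, then the map
\[ bc_{\leq -n_1}\one\otimes\cdots\otimes bc_{\leq -n_N}\one\rightarrow\one \]
does not factor through $bc_{\leq -s-2}\one$. In particular:
\begin{enumerate}
\item if $k$ is not algebraic over a finite field, then no tensor power of
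$bc_{\leq -1}\one\rightarrow\one$ factors through $bc_{\leq -2}\one$;
\item if $n,m\geq1$ and $c(k)\geq n+m-1$, then $\mu_{n,m}$ does not exist.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a subfield $k_0\subseteq\bar k$ which is the algebraic closure of a global
field, and $t_1,\ldots,t_s\in\bar k$ algebraically independent over $k_0$. Apply
\ref{cor.chain} over $k_0$, and form distinguished triangles
\[ W_j\rightarrow\one\xrightarrow{\alpha_j\otimes\LL^{-1}}M_j\otimes\LL^{-1}
   \rightarrow W_j[1]. \]
Then $W_0=\one$ and $W_j\in\DMeff(-1)$. By \ref{cor.chain}(1) there are maps
$\phi_j:W_j\rightarrow W_{j-1}$ over $\one$. Their composite is the canonical map
$w:W_N\rightarrow\one$. It is non-zero, since otherwise the homologically trivial
map $\alpha_N$ would be a split monomorphism.

We claim that $\phi_j^\flat\in F^1$. The complex $\omega(W_j)$ is
$\one\rightarrow M_j\otimes\LL^{-1}$, in degrees $0$ and $1$. So a map
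$\gamma:\omega(W_{j-1})\rightarrow\omega(W_j)$ is represented by a pair
$(\lambda,\Lambda)$ with $\lambda\in\Q$ and
$\Lambda\circ\alpha_{j-1}\sim\lambda\alpha_j$. By \ref{cor.chain}(2), $\lambda=0$.
Hence $\omega(\phi_j)\circ\gamma$ is represented by a chain map $(0,\Lambda')$,
and necessarily $\Lambda'\circ\alpha_{j-1}\sim0$. Its trace is $-\tr(\Lambda')$,
which vanishes by \ref{cor.chain}(3), or trivially if $j=1$. The claim follows
from \ref{cor.trace}.

Now pass to $\bar k$. Divide the $t_i$ into groups of sizes $n_j-1$, and let
$b_j$ be the tensor product of $\phi_j^\flat$ with the $j$-th group. By
\ref{lem.base} and \ref{lem.symbols}(1), $b_j\in F^{n_j}$. By \ref{sss.flat}, the
map
\[ w\otimes t_1\otimes\cdots\otimes t_s:W_N(-s)[-s]\rightarrow\one \]
factors through $b_1\otimes\cdots\otimes b_N$. It is non-zero by
\ref{lem.symbols}(2), and its source is in $\DMeff(-s-1)$. By \ref{def.F} we
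conclude that $b_1\otimes\cdots\otimes b_N\notin F^{s+2}$.

The $b_j$ are maps of compact objects, so they are defined over a finite
extension $L/k$. By \ref{lem.base}(1), over $L$ we still have $b_j\in F^{n_j}$
and $b_1\otimes\cdots\otimes b_N\notin F^{s+2}$. Hence the factorization in the
statement does not exist over $L$. By \ref{lem.base}(2), it does not exist over
$k$.
\end{proof}

\subsection{The filtration on a smooth variety}

\begin{thm} \label{thm.variety}
Let $c(k)\geq1$. There is a smooth quasi-projective $k$-variety $Y$ of dimension
$5$ such that
\[ F^1CH^2(Y)\cdot F^1CH^1(Y)\not\subseteq F^2CH^3(Y). \]
More generally, if $n,m\geq1$ and $c(k)\geq n+m-1$, there is such a variety with
\[ F^nH^{n+3,n+1}(Y)\cdot F^mH^{m+1,m}(Y)\not\subseteq F^{n+m}H^{n+m+4,n+m+1}(Y). \]
\end{thm}
\begin{proof}
We first work over the algebraic closure $k_0\subseteq\bar k$ of a global field.
Take $i:C\rightarrow S$ as in \ref{prop.griff}, with $\alpha=0$. Let $W$ be the
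fibre of $M(C)\rightarrow M(S)$, and $\phi$ the composite
$W\rightarrow M(C)\rightarrow h$.

A map $h\rightarrow\omega(W)$ is given by $\gamma:h\rightarrow M(C)$ with
$i\circ\gamma\sim0$. We have $\Hom(h,\one)=0$, and the elements of
$\Hom(h,\LL)=\Pic^0(P)\otimes\Q$ are algebraically trivial. So by \eqref{eq.MC}
and \ref{prop.griff}(1), $\gamma$ is algebraically equivalent to a multiple of
the inclusion. Since $\delta\not\sim0$, we get $\gamma\sim0$. Hence
$\phi^\flat\in F^1$ by \ref{cor.trace}.

The vector space $\Hom(h,\LL)$ has infinite dimension, since a non-zero abelian
variety over $k_0$ has infinite rank \cite{FJ}. The image of $\Pic(S)\otimes\Q$
in it has finite dimension, because $\Pic^0(S)$ maps to zero. Choose
$b:h\rightarrow\LL$ outside this image. Then $b\circ\phi\neq0$, as otherwise
$M(C)\rightarrow h\rightarrow\LL$ would extend to $M(S)$. As a divisor class on
$C$, the map $b$ has degree zero, so $b\in F^1CH^1(C)$.

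Next we realize $W$ on a smooth variety. Let $D$ be the deformation to the normal
cone of $C$ in $S$, i.e.\ the blow-up of $S\times\mathbb A^1$ along $C\times 0$
minus the strict transform of $S\times 0$. It is a smooth threefold. The
complement of $S\times\Gm$ in $D$ is the normal bundle of $C$, and
$C\times\mathbb A^1\subset D$ meets it transversally along the zero section. By
the Gysin isomorphism and homotopy invariance, the map
\[ M(C\times\mathbb A^1)/M(C\times\Gm)\rightarrow M(D)/M(S\times\Gm) \]
is an isomorphism. So $M(D)$ is the cone of
$M(C\times\Gm)\rightarrow M(C)\oplus M(S\times\Gm)$, which gives
\[ M(D)\cong M(S)\oplus(W\otimes\LL). \]
Thus $W\otimes h^\vee$ is a direct summand of $M(D\times C)\otimes\LL^{-2}$, and
$\phi^\flat$ defines a class $a\in F^1CH^2(D\times C)$.

Put $Y=(D\times C)\times C$, and pull back $a$ and $b$ from the two factors. By
\ref{sss.flat}, the non-zero map
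\[ w=(b\circ\phi)\otimes\LL^{-1}:W\otimes\LL^{-1}\rightarrow\one \]
factors through $a\cdot b$. Its source is in $\DMeff(-1)$, so
$a\cdot b\notin F^2CH^3(Y)$.

Finally, let $s=n+m-2$, and choose $t_1,\ldots,t_s\in\bar k$ algebraically
independent over $k_0$. Over $\bar k$, multiply $a$ by $n-1$ of them and $b$ by
the remaining $m-1$. By \ref{lem.symbols}, the resulting classes lie in $F^n$ and
$F^m$, and the non-zero map $w\otimes t_1\otimes\cdots\otimes t_s$ factors through
their product. So the product is not in $F^{n+m}$. All these data are defined
over a finite extension $L/k$. By \ref{lem.base}, the $L$-variety so obtained has
the required property when regarded as a variety over $k$.
\end{proof}

\subsection{Finite fields}

Over a field algebraic over a finite field, the conjectures of Beilinson and
Parshin predict the hypotheses of the following proposition. Thus one cannot
extend \ref{thm.tower}(1) to any further field without disproving one of them.

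\begin{prop} \label{prop.finite}
Assume that for every smooth projective $k$-variety $X$, rational and numerical
equivalence agree, and $H^{p,q}(X)=0$ for $p\neq2q$. Then all the maps
$\mu_{n,m}$ exist.
\end{prop}
\begin{proof}
Composition defines a natural map
$\Hom(A,\one)\rightarrow\Hom_\Q(\Hom(\one,A),\Q)$. Both sides are cohomological
in $A$ and turn coproducts into products. By hypothesis the map is bijective for
$A=M(X)(a)[b]$ with $X$ smooth projective. These objects generate $DM$, so it is
bijective for every $A$.

For $A=bc_{\leq -1}\one$ we have $\Hom(\one,A)=0$. Hence
$bc_{\leq -n}\one\rightarrow\one$ is zero for all $n\geq1$, and we may take
$\mu_{n,m}=0$ whenever $n,m\geq1$.
\end{proof}

\end{document}
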